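\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\HB}{\overline{\mathrm{HB}}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\title{Fourier frames from one reproducing kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ortega-Cerd\`a and Seip which describes the Fourier frames, that is, the sampling sequences for the Paley-Wiener space. The two Hermite-Biehler functions in their condition are written down in terms of a single reproducing kernel, and their properties follow from one difference quotient and the Pythagorean theorem. The converse follows from the Fourier series of the Poisson kernel and an integration by parts. None of the three structure theorems of de Branges behind the original proof is used.
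\end{abstract}

\maketitle

\section{Introduction}

A real sequence $\Lambda$ generates a \emph{Fourier frame}, in the sense of Duffin and Schaeffer \cite{DS52}, when the exponentials $e^{i\lambda x}$, $\lambda\in\Lambda$, form a frame for $L^2(-\pi,\pi)$. The Fourier transform turns this into a property of the Paley-Wiener space $\PW$, made up of the entire functions of exponential type at most $\pi$ with finite $L^2(\R)$-norm $\|f\|$. Put
$$
\|f\|_\Lambda^2=\sum_{\lambda\in\Lambda}|f(\lambda)|^2 .
$$
Then $\Lambda$ generates a Fourier frame precisely when $\|\cdot\|_\Lambda$ and $\|\cdot\|$ are equivalent norms on $\PW$, in which case $\Lambda$ is called \emph{sampling}.

Ortega-Cerd\`a and Seip \cite{OS02} proved that a separated sequence is sampling exactly when it is the zero sequence of $EF+E^*F^*$, where $E$ and $F$ are Hermite-Biehler functions and the de Branges space of $E$ is $\PW$. Our aim is to give an elementary proof of this result, which appears in full as Theorem~1 below. The original proof draws on three theorems of de Branges. We recall their roles and say what takes the place of each.

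\medskip
\noindent 1) \emph{The axiomatic description of de Branges spaces} \cite[Theorem 23]{dB68}. In \cite{OS02}, this theorem is applied to $\PW$ with the norm $\|\cdot\|_\Lambda$ and produces $E$. We keep the idea of renorming. We also take from de Branges' proof the formula $E(z)=(z+i)k(z)$, where $k$ is the reproducing kernel at the point $i$. That $E$ has the required properties will be a by-product of the construction of $F$.

\medskip
\noindent 2) \emph{The description of isometric measures} \cite[Theorem V.A]{dB60}. This is the deepest ingredient of \cite{OS02}. It supplies a function in the unit ball of $H^\infty$, from which $F$ is extracted. Aleksandrov \cite{Al98} extended it to all model spaces, and another proof, through de Branges-Rovnyak spaces and Frostman shifts, is given in \cite{BFGHR13}. We define $F$ instead by a Cauchy sum. Applying the reproducing property of $k$ to a difference quotient, we get an interpolation formula which yields both the zeros of $EF+E^*F^*$ and the de Branges space of $E$. (Testing on difference quotients is a familiar device in completeness problems; see, e.g., \cite{BBB13}.) The Hermite-Biehler inequality for $F$ then comes down to this: of two vectors of equal length, the one closer to a subspace has the longer projection on it.

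\medskip
\noindent 3) \emph{Orthogonal bases of reproducing kernels} \cite[Theorem 22]{dB68}. Sufficiency is proved in \cite{OS02} by expanding in such a basis for the space of $EF$. For one exceptional level of the phase the expansion may fail, so $\Lambda$ has to be approximated by neighbouring level sets, with uniform estimates. Real zeros of $F$ and the range of the phase need separate attention. We retain the comparison of phase derivatives from \cite{OS02}, but apply it under an integral weighted by a Poisson kernel. Such weights are a standard way of approximating the measures of Clark \cite{Cl72}; see \cite{CMR06} for that theory. No basis is needed, and there are no cases to distinguish.

\medskip
We know of no earlier proof of Theorem~1 that dispenses with these theorems. The closest later work seems to be that of al-Sa'di and Weber \cite{AW16}. They carry the original necessity argument over to other de Branges spaces and, once $F$ has been obtained, relate it to an orthogonal complement by Naimark dilation. Our argument runs the other way, using the orthogonal complement to prove that $F$ is a Hermite-Biehler function. Representations of the same shape with $E$ an exponential have recently been studied by Cardon \cite{Ca26} in connection with exact quadrature formulas.

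Section~2 fixes the notation and proves the few classical facts we need, and Section~3 contains the proof of the theorem. Beyond elementary function theory and Hilbert space theory, we assume only the Paley-Wiener theorem and the basic properties of the Hardy space $H^2$ of the upper half-plane $\C^+$: completeness, Cauchy's formula, and the relation $\int_\R g_1g_2\,dx=0$ for $g_1,g_2\in H^2$.

\section{Preliminaries on reproducing kernels}

We write $f^*(z)=\overline{f(\bar z)}$. If $f\in\PW$, then $f^*$ and the difference quotients $(f(t)-f(z))/(t-z)$, as functions of $t$, are in $\PW$. By the Paley-Wiener theorem, evaluation at any point of $\C$ is a nonzero bounded functional on $\PW$, and $\|f'\|\le\pi\|f\|$. Thus $h=|f|^2$ satisfies $\int_\R|h'|\le2\pi\|f\|^2$ and tends to $0$ at $\pm\infty$.

A real sequence $\Lambda$ is \emph{separated} if its points are at mutual distance at least $q$ for some $q>0$. In that case $\sum_\lambda(1+\lambda^2)^{-1}<\infty$, and summing the inequalities $h(\lambda)\le\int_\lambda^{\lambda+q}(h/q+|h'|)$ gives the Plancherel-P\'olya bound
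\begin{equation}\label{upper}
\|f\|_\Lambda^2\le(1/q+2\pi)\|f\|^2,\qquad f\in\PW .
\end{equation}

As in \cite{OS02}, an entire function $E$ is in the class $\HB$ if $E\neq0$ and $|E^*|\le|E|$ at every point of $\C^+$. Real zeros and equality are allowed. The \emph{de Branges space} $H(E)$ is the set of entire $f$ with $f/E\in H^2$ and $f^*/E\in H^2$, normed by $\|f\|_E=\|f/E\|_{L^2(\R)}$. By $H(E)=\PW$ we mean that the two spaces have the same elements and equivalent norms.

For any entire function $E$ we set
\begin{equation}\label{kernel}
K_w(z)=\frac{\overline{E(w)}E(z)-\overline{E^*(w)}E^*(z)}{2\pi i(\bar w-z)} .
\end{equation}
This is an entire function of $(z,\bar w)$. It satisfies $K_w^*=K_{\bar w}$ and
\begin{equation}\label{diag}
K_w(w)=\frac{|E(w)|^2-|E^*(w)|^2}{4\pi\Im w},\qquad w\notin\R .
\end{equation}

Now let $E\in\HB$. Real zeros cancel in the quotient $\Theta_E=E^*/E$, which is therefore holomorphic on $\C^+\cup\R$, bounded by $1$ there, and unimodular on $\R$. We write $\Theta_E(x)=e^{2i\varphi_E(x)}$ with a smooth real \emph{phase function} $\varphi_E$. Taking $w=x$ and letting $z\to x$ along $\R$ in \eqref{kernel}, we find
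\begin{equation}\label{phase}
K_x(x)=\frac1\pi\varphi_E'(x)|E(x)|^2,\qquad x\in\R .
\end{equation}
The left-hand side is nonnegative by \eqref{diag} and continuity. Since the zeros of $E$ are isolated, $\varphi_E'\ge0$ on $\R$.

The one fact about $H(E)$ that we need is a form of Cauchy's formula \cite[Theorems 19 and 21]{dB68}. We include the usual proof.

\begin{known}
Let $E\in\HB$. Then $H(E)$ is a Hilbert space whose reproducing kernel at each nonreal $w$ is $K_w$, and it is the only Hilbert space of entire functions with these kernels. Moreover,
\begin{equation}\label{point}
|f(w)|^2\le K_w(w)\|f\|_E^2,\qquad f\in H(E),\ w\in\C .
\end{equation}
\end{known}

\begin{proof}
Let $w\notin\R$. The functions $K_w/E$ and $K_w^*/E=K_{\bar w}/E$ are holomorphic on $\C^+\cup\R$ and $O(1/|z|)$ at infinity there, so $K_w\in H(E)$. For $f\in H(E)$,
$$
\langle f,K_w\rangle_E=\frac{E(w)}{2\pi i}\int_\R\frac{f(t)}{E(t)}\frac{dt}{t-w}
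-\frac{E^*(w)}{2\pi i}\int_\R\frac{f(t)}{E^*(t)}\frac{dt}{t-w}=f(w)
$$
by Cauchy's formula, because $f/E$ and $f/E^*$ lie in the Hardy spaces of the upper and lower half-planes respectively. This gives \eqref{point} for nonreal $w$, and then for all $w$ by continuity. Hence a Cauchy sequence in $H(E)$ converges locally uniformly to an entire function, and the completeness of $H(E)$ follows from that of $H^2$.

Suppose that another Hilbert space of entire functions has the same kernels. Their span is dense in both spaces, and the two norms agree on it. The identity map of the span thus extends to a unitary map between the spaces. This map preserves values at nonreal points, so it is the identity.
\end{proof}

\section{Main theorem}

\begin{theorem}[Ortega-Cerd\`a and Seip]
Let $\Lambda$ be a separated real sequence. Then $\Lambda$ is sampling for $\PW$ if and only if there are $E,F\in\HB$ such that
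\begin{itemize}
\item[(i)] $H(E)=\PW$,
\item[(ii)] the zero sequence of $EF+E^*F^*$ is $\Lambda$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of necessity]
Let $\Lambda$ be sampling. Restriction to $\Lambda$ identifies $\PW$ with a closed subspace of $\ell^2(\Lambda)$, whose inner product we denote by $\langle\cdot,\cdot\rangle_\Lambda$. By the Riesz representation theorem, there is $k\in\PW$ with
\begin{equation}\label{k}
f(i)=\langle f,k\rangle_\Lambda,\qquad f\in\PW,
\end{equation}
and $c=\|k\|_\Lambda^2$ is positive. Let $G=G^*$ be a Weierstrass product with simple zeros at the points of $\Lambda$ and no other zeros. We define
\begin{equation}\label{EF}
E(z)=(z+i)k(z),\qquad
F(z)=-iG(z)\Bigl(1+(z-i)\sum_{\lambda\in\Lambda}\frac{\overline{k(\lambda)}}{\lambda-z}\Bigr).
\end{equation}
By the Cauchy-Schwarz inequality, the series converges to a meromorphic function whose poles are simple and lie in $\Lambda$. Thus $F$ is entire.

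Fix a nonreal $z$ and consider the sequences
$$
u(\lambda)=\frac{E(\lambda)}{\lambda-\bar z},\qquad
v(\lambda)=\frac{E^*(\lambda)}{\lambda-\bar z}.
$$
Since $|u(\lambda)|=|v(\lambda)|=O(|k(\lambda)|)$, they belong to $\ell^2(\Lambda)$ and have the same norm. The function $K_z$ of \eqref{kernel} is in $\PW$, being of type at most $\pi$ and $O(|k(x)|)$ as $x\to\pm\infty$. On $\Lambda$ we have
\begin{equation}\label{Kuv}
K_z=\frac{i}{2\pi}\bigl(\overline{E(z)}\,u-\overline{E^*(z)}\,v\bigr).
\end{equation}

\smallskip
\emph{An interpolation formula.} For $f\in\PW$, the function
$$
g(t)=\frac{(t-i)f(t)-(z-i)f(z)}{t-z}=f(t)+(z-i)\frac{f(t)-f(z)}{t-z}
$$
is in $\PW$, and $g(i)=f(z)$. As $(\lambda-i)\overline{k(\lambda)}=E^*(\lambda)$, formula \eqref{k} for $g$ reads
$$
f(z)=\sum_\lambda\frac{f(\lambda)E^*(\lambda)}{\lambda-z}
-(z-i)f(z)\sum_\lambda\frac{\overline{k(\lambda)}}{\lambda-z}.
$$
This is the first of the two identities
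\begin{equation}\label{main}
f(z)F(z)=-iG(z)\langle f,u\rangle_\Lambda,\qquad
f(z)F^*(z)=iG(z)\langle f,v\rangle_\Lambda .
\end{equation}
To get the second, write the first for $f^*$ at the point $\bar z$ and take complex conjugates.

\smallskip
\emph{Condition} (ii). Take $f=k$ in the first identity and multiply by $z+i$. Take $f=k^*$ in the second and multiply by $z-i$. The sum of the results is
\begin{equation}\label{G}
(EF+E^*F^*)(z)=-iG(z)\sum_\lambda|k(\lambda)|^2\,
\frac{(z+i)(\lambda-i)-(z-i)(\lambda+i)}{\lambda-z}=2cG(z),
\end{equation}
since each fraction equals $2i$. By continuity $EF+E^*F^*=2cG$ on $\C$, which proves (ii).

\smallskip
\emph{Condition} (i). Now multiply the identities \eqref{main} by $E(z)$ and $E^*(z)$ respectively, and add. By \eqref{G} and \eqref{Kuv}, we get $2cG(z)f(z)=2\pi G(z)\langle f,K_z\rangle_\Lambda$, that is,
$$
f(z)=\frac\pi c\langle f,K_z\rangle_\Lambda,\qquad f\in\PW .
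$$
So $K_z$ is the reproducing kernel of $\PW$ for the norm $\sqrt{\pi/c}\,\|\cdot\|_\Lambda$. In particular $K_z(z)>0$, and \eqref{diag} shows that $|E^*|<|E|$ in $\C^+$. Hence $E\in\HB$. By Theorem~A, $H(E)$ is $\PW$ with this equivalent norm, which proves (i).

\smallskip
\emph{The function $F$ is in $\HB$.} Let $z\in\C^+$, and let $P$ be the orthogonal projection of $\ell^2(\Lambda)$ onto $\PW$. Since $PK_z=K_z$, formula \eqref{Kuv} gives
$$
|E(z)|\,\|u-Pu\|_\Lambda=|E^*(z)|\,\|v-Pv\|_\Lambda ,
$$
and so $\|u-Pu\|_\Lambda\le\|v-Pv\|_\Lambda$. But $\|u\|_\Lambda=\|v\|_\Lambda$, and the Pythagorean theorem yields $\|Pu\|_\Lambda\ge\|Pv\|_\Lambda$. Let $m>0$ be the supremum of $|f(z)|$ over $f\in\PW$ with $\|f\|_\Lambda\le1$. Taking the same supremum in \eqref{main}, we obtain
$$
m|F^*(z)|=|G(z)|\,\|Pv\|_\Lambda\le|G(z)|\,\|Pu\|_\Lambda=m|F(z)| .
$$
Finally, $F(z)=0$ would now force $F^*(z)=0$, and then $G(z)=0$ by \eqref{G}, which is false. Thus $F\in\HB$.
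\end{proof}

\begin{proof}[Proof of sufficiency]
Let $E,F\in\HB$ satisfy (i) and (ii), and choose $a,b>0$ with
$$
a\|f\|^2\le\|f\|_E^2\le b\|f\|^2,\qquad f\in\PW .
$$
In view of \eqref{upper}, it is enough to prove that
\begin{equation}\label{lower}
\|f\|_E^2\le b\|f\|_\Lambda^2,\qquad f\in\PW .
\end{equation}

Put $\Theta=-\Theta_E\Theta_F$ and $\psi=(\varphi_E+\varphi_F)/\pi-1/2$. On $\R$ we have $\Theta=e^{2\pi i\psi}$ and $EF+E^*F^*=EF(1-\Theta)$, so the set $\Lambda_0=\psi^{-1}(\Z)$ is contained in $\Lambda$. Apply \eqref{point} at $x\in\R$ to the function $t\mapsto\sin\pi(t-x)/(\pi(t-x))$, which has norm $1$ in $\PW$. By \eqref{phase} and $\varphi_F'\ge0$, this gives
\begin{equation}\label{compare}
1\le bK_x(x)\le b\,\psi'(x)|E(x)|^2 .
\end{equation}
In particular, $E$ has no real zeros and $\psi$ is strictly increasing.

Fix $f\in\PW$ and let $h=|f|^2$ on $\R$. For $n\ge1$,
$$
\int_\R\frac{h}{|E|^2}\,e^{2\pi in\psi}\,dx
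=-\int_\R\frac fE\cdot\frac{f^*}{E}\,\Theta_F\Theta^{n-1}\,dx=0,
$$
because the last integrand is a product of two functions in $H^2$. By conjugation, the first integral also vanishes for $n\le-1$. Consider the Poisson kernel
$$
p_r(t)=\sum_{n\in\Z}r^{|n|}e^{2\pi int}=\frac{1-r^2}{|1-re^{2\pi it}|^2},\qquad 0<r<1 .
$$
Integrating this uniformly convergent series term by term, and then using \eqref{compare}, we get
\begin{equation}\label{poisson}
\|f\|_E^2=\int_\R\frac h{|E|^2}\,p_r(\psi)\,dx\le b\int_\R h\,p_r(\psi)\,\psi'\,dx .
\end{equation}

It remains to let $r\to1$. With $[t]$ the integer part of $t$, set
$$
s_r(t)=\int_0^tp_r(\tau)\,d\tau-[t]-\frac12 .
$$
The kernel $p_r$ is positive and even, has integral $1$ over a period, and tends to $0$ uniformly away from $\Z$. Hence $|s_r|\le1/2$, and $s_r(t)\to0$ for $t\notin\Z$. The function $s_r(\psi(x))$ has derivative $p_r(\psi)\psi'$ off $\Lambda_0$ and a jump of $-1$ at each point of $\Lambda_0$. Since $h$ vanishes at $\pm\infty$, integration by parts gives
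$$
\int_\R h\,p_r(\psi)\,\psi'\,dx=\sum_{\lambda\in\Lambda_0}h(\lambda)-\int_\R h'\,s_r(\psi)\,dx .
$$
The sum is at most $\|f\|_\Lambda^2$. The last integral tends to $0$ by dominated convergence, as $h'\in L^1(\R)$. Thus \eqref{poisson} implies \eqref{lower}.
\end{proof}

The proof keeps track of the constants. By \eqref{lower}, conditions (i) and (ii) give the lower sampling bound $\|f\|_\Lambda^2\ge(a/b)\|f\|^2$, whatever $F$ and the separation of $\Lambda$ may be. Equality holds for $E(z)=e^{-i\pi z}$ and $F=1$, where $\Lambda=\Z+1/2$ and $a=b=1$.

The formulas \eqref{EF} are easily checked in the case $\Lambda=\Z$, $G(z)=\sin\pi z$. There $E(z)=\pi^{-1}\sin\pi(z+i)$, the function $F$ is the constant $\sinh\pi$, and either identity in \eqref{main} is the cardinal series. In general, the last step of the necessity proof shows that the difference between $|F|$ and $|F^*|$ comes from the components of $u$ and $v$ orthogonal to $\PW$ in $\ell^2(\Lambda)$. This agrees with the interpretation of $F$ in \cite{OS02} and \cite{AW16} as a measure of the redundancy of $\Lambda$.

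\end{document}
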